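\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Pp}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tl}[1]{\widetilde{#1}}
\newcommand{\dto}{\dashrightarrow}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}
\title[Minimal resolutions of threefolds]{Minimal resolutions of threefolds:\\ short proofs of two cases, and a reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.-K. Chen's theorems compare the resolutions of a threefold with those of minimal Picard number. We give short proofs of part of them. The $\Omega$-type factorization is proved for every projective threefold. Connectedness by desingularized flops is proved when a relative minimal model has only $cA/r$ points or has a flop. The remaining assertions are not proved in full. They are reduced to a statement about certain divisorial contractions to points.
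\end{abstract}
\maketitle

\section{Introduction}

Every resolution of a surface is obtained from the minimal one by blowing up points. In dimension three flops destroy uniqueness, and H.-K. Chen \cite{hk} proposed the following substitute. A resolution $\tl X\to X$ of a complex projective threefold is \emph{P-minimal} if $\rho(\tl X)$ is as small as possible. If $M\dto M'$ is a flop of terminal $\Q$-factorial threefolds, the induced map from a P-minimal resolution of $M$ to one of $M'$ is a \emph{P-desingularization} of the flop.

Write $W\succeq W'$ if the natural map $W\dto W'$ is a composition of smooth blow-downs and P-desingularizations of flops. Write $W\sim W'$ if no blow-down is needed. Theorems 1.1 and 1.2 of \cite{hk} make three assertions.
\begin{enumerate}[(A)]
\item If $X$ is terminal and $\Q$-factorial, the map between two P-minimal resolutions of $X$ has an $\Omega$-type factorization (see Section \ref{somega}).
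\item Any two P-minimal resolutions of $X$ satisfy $\tl X_1\sim\tl X_2$.
\item Any resolution $W$ and any P-minimal resolution $\tl X$ of $X$ satisfy $W\succeq\tl X$.
\end{enumerate}

\textbf{This paper falls short of a complete new proof.} It proves (A) in a stronger form and (B) in two cases. It obtains (B) and (C) in general only under a hypothesis that we have not proved.

\begin{thm}\label{tA}
For every projective threefold $X$, the map between two P-minimal resolutions has an $\Omega$-type factorization in which no flop occurs.
\end{thm}

\begin{thm}\label{tB}
Assertion \textup{(B)} holds if some minimal model over $X$ has only points of type $cA/r$, $r\geq1$, or has a flop.
\end{thm}

Call a divisorial contraction to a point \emph{special} if it is one of the following:
\begin{itemize}
\item a contraction of minimal discrepancy to a point of type $cAx/2$, $cAx/4$, $cD/2$, $cD/3$ or $cE/2$;
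\item a contraction to a $cD$ or $cE$ point;
\item one of the two sporadic contractions in Theorem \ref{kaw}.
\end{itemize}

\begin{thm}\label{tC}
Assertions \textup{(B)} and \textup{(C)} hold for all $X$ if and only if the following holds.
\begin{itemize}
\item[(S)] If $Y\to X$ is special and $\tl Y$, $\tl X$ are P-minimal resolutions, then $\tl Y\succeq\tl X$.
\end{itemize}
\end{thm}

Theorem \ref{tA} follows from weak factorization, because minimality keeps every intermediate Picard number at least as large as the one at the ends. This replaces the explicit factorization of flops in \cite[Section 6]{hk}.

For the other two theorems we keep the plan of \cite{hk}, which is to follow a P-minimal resolution along the minimal model program by induction on a depth. Depth was introduced by J. A. Chen and Hacon \cite{ch}, and the idea of factoring a flip by extracting a point of highest index is taken from them. The main change is at $cA/r$ points. There we compute no links. We contract the exceptional divisors of non-minimal discrepancy first, and an elephant of type $A$ shows that no step is $K$-positive. Related decompositions in the toric case are studied by Xie \cite{xie}.

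The results we quote are stated in Section \ref{spre}. Some rest on published classifications. We use no result of \cite{hk}, nor the unpublished classification over $cD$ and $cE$ points used there.

Section \ref{slink} constructs the links, and Section \ref{sdep} estimates the depth. Theorem \ref{tA} is proved in Section \ref{somega}, and the other two theorems in Section \ref{smain}. Section \ref{sfd} discusses (S), with an example showing that the case analysis in \cite{hk} omits some contractions to $cE$ points.

\section{Preliminaries}\label{spre}

\subsection{Conventions}
Varieties and resolutions are projective over $\Cc$, except when we work near a point or a curve. A \emph{model} is a terminal $\Q$-factorial threefold. Flips, flops and divisorial contractions are between models unless stated otherwise. Smooth points and terminal cyclic quotient points count as $cA/r$ points.

A \emph{$w$-morphism} is a divisorial contraction of discrepancy $1/r$ to a singular point of index $r$, or the blow-up of a smooth point. In both cases no divisor centred at the point has smaller discrepancy.

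A \emph{minimal model over} a threefold $B$ is a model $M$ with a birational morphism to $B$ such that $K_M$ is nef over $B$. The minimal model program (MMP) produces one. Any two are connected by flops, and flops preserve the Picard number and the analytic singularities \cite{ko,km2}. If $B$ is canonical, then $M\to B$ is crepant. If $B$ is a model, then $M=B$.

We say that a normal variety $B$ lies \emph{above} a model $X$ if there is a birational morphism $B\to X$ which is not an isomorphism. Its exceptional locus is then a nonzero divisor. If $B$ is $\Q$-factorial and this divisor $E$ is prime, then $-E$ is relatively ample, so the valuation $v_E$ determines $B$.

\subsection{Quoted results}

\begin{thm}[{\cite[Theorems 0.1.1, 0.3.1]{akmw}}]\label{wf}
A birational map $W_1\dto W_2$ of smooth projective varieties is a composition of blow-ups and blow-downs with smooth irreducible centres, in which every intermediate variety is projective and maps by a morphism to $W_1$ or to $W_2$.
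\end{thm}

\begin{thm}\label{one}
Let $Y\to B$ be a flipping contraction or a divisorial contraction to a curve, with exceptional locus $E$.
\begin{enumerate}[(1)]
\item \textup{(\cite{mo1,cu})} Suppose $Y$ is Gorenstein along $E$. Then the contraction is the blow-up of a curve in the smooth locus of $B$, and $Y$ has only $cA$ points along $E$. The curve is smooth if $Y$ is smooth along $E$.
\item \textup{(\cite{mo2}, \cite[Theorem 2.2]{km})} An irreducible curve $C$ in a fibre is isomorphic to $\Pp^1$ and contains at most two non-Gorenstein points. Suppose it contains two, and let $P$ be one of highest index. Then an analytic neighbourhood of $C$ carries a Du Val surface $H\in|-K_Y|$ containing $C$. It has type $A$ at $P$, and on the minimal resolution $C$ meets an end of the chain over $P$ transversally.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{k1,k2,k3,k4,ya}; see also \cite{pa}]\label{kaw}
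A divisorial contraction to a $cA/r$ point is analytically one of these weighted blow-ups.
\begin{enumerate}[(1)]
\item A smooth point, with weights $(1,s,t)$ and discrepancy $s+t$.
\item A singular point $(xy+\varphi(z^r,u)=0)\subset\Cc^4/\frac1r(1,-1,b,0)$, with weights $\frac1r(r_1,r_2,a,r)$ and discrepancy $a/r$. Here $\varphi$ has weight $(r_1+r_2)/r$ and contains the monomial $z^{(r_1+r_2)/a}$.
\item The point $xy+z^2+u^3=0$ with weights $(1,5,3,2)$, or the point $x^2+y^2+z^3+xu^2=0$ with weights $(4,3,2,1)$.
\end{enumerate}
Every $cA/r$ point is the centre of a $w$-morphism.
\end{thm}
We call the contractions (1) and (2) \emph{standard}, and those in (3) \emph{sporadic}.

\begin{thm}[{\cite[Theorems 1.1, 1.2]{jc}}]\label{jac}
Let $Y\to X$ be a divisorial contraction to a non-Gorenstein point $P$ which is not a $w$-morphism. Then a point $Q$ of highest index on the exceptional divisor is non-Gorenstein. For a $w$-morphism $Z\to Y$ with centre $Q$, there are flips and flops $Z\dto Z^\sharp$ and divisorial contractions $Z^\sharp\to Y^\sharp\to X$. The last one has centre $P$ and smaller discrepancy than $Y\to X$.
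\end{thm}

\subsection{The depth}
We use a variant of the generalized depth of \cite{hk} whose definition does not involve $w$-morphisms.

\begin{defn}
Let $P$ be a singular point of a model $X$. Among the blow-ups of $\mm_P$-primary ideals which are smooth over $P$, let $g(P)$ be the least number of exceptional prime divisors. Put
\[ g(X)=\sum_P g(P),\qquad h(X)=\rho(X)+g(X).\]
A \emph{tight resolution} of $X$ is obtained by making such a least choice at every singular point. Its Picard number is $h(X)$.
\end{defn}

The number $g(P)$ depends only on the completed local ring, so flops preserve $g$ and $h$. For any threefold $B$ we may therefore put $\rho_0(B)=\rho(M)$ and $h(B)=h(M)$, where $M$ is a minimal model over $B$. A tight resolution of $B$ means a tight resolution of some such $M$. If $B$ lies above a model $X$, then $\rho_0(B)>\rho(X)$.

Since $X$ is $\Q$-factorial, any modification of $X$ by a model which is an isomorphism outside $P$ is the blow-up of an $\mm_P$-primary ideal. Hence a divisorial contraction $Y\to X$ to a point satisfies $h(X)\leq h(Y)$. We call it \emph{strict} if equality holds. In that case the centre is singular, and tight resolutions of $Y$ are tight resolutions of $X$.

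\begin{defn}
A \emph{descent from $Z$ to $Z'$ over $B$} is a pair of birational morphisms $Z\to B\leftarrow Z'$, where $Z$ and $Z'$ are canonical and $K_{Z'}$ is nef over $B$.
\end{defn}

Flips, flops and divisorial contractions are descents. In a descent, a minimal model over $Z'$ is also one over $B$. Thus $h(Z')=h(B)$, and tight resolutions of $Z'$ are tight resolutions of $B$.

\subsection{Elephants of type $A$}
An \emph{$A$-elephant} at a terminal point $P\in X$ is a germ $H\in|-K_X|$ with a singularity $A_n$, $n\geq1$, at $P$. By inversion of adjunction $(X,H)$ is plt. As $K_X+H$ is Cartier, the pair is canonical. A divisor $E$ centred at $P$ is \emph{$H$-crepant} if $a(E,X,H)=0$.

\begin{lem}\label{std}
Let $Y\to X$ contract a divisor $E$ to a $cA/r$ point $P$.
\begin{enumerate}[(1)]
\item If it is standard, then $Y$ has only $cA/r$ points over $P$ (with varying $r$), and $E$ is $H$-crepant for some $A$-elephant $H$.
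\item If it is strict, then it is standard.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In case (1) of Theorem \ref{kaw}, the points of $Y$ are cyclic quotients, and we take $H=(yz+x^{s+t}=0)$.

In case (2), the monomial $z^{(r_1+r_2)/a}$ shows that the $x$-, $y$- and $u$-charts cover $E$. In the first two, $Y$ is a quotient of a smooth threefold. In the third it is
\[ \bigl(xy+\varphi(z^ru^a,u)/u^{(r_1+r_2)/r}=0\bigr)\subset\Cc^4/\tfrac1r(1,-1,b,0).\]
This gives the first claim. Take $H=(z=0)$ if $r>1$, and $H=(z=cu^a)$ with $c$ general if $r=1$.

In each case $H$ has type $A$ and $v_E(H)$ equals the discrepancy. Approximating the equation of $H$ to high order, we may take $H$ algebraic.

(2) The first sporadic point is resolved by one blow-up. The second is isomorphic to $xy+z^3+u^4=0$, whose $(2,1,1,1)$-blow-up has a single singular point, of type $\frac12(1,1,1)$. So $g(P)\leq2$ in both cases. The sporadic $Y$ has a point $Q$ of index $5$ or $4$. A divisorial contraction from a smooth threefold produces index at most $2$ \cite{mo1}, so $g(Q)\geq2$. Hence $Y\to X$ is not strict.
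\end{proof}

\section{Constructing links}\label{slink}

\subsection{Contractions to $cA/r$ points}
Part (1) of the next lemma is well known; compare \cite[Lemma 2.7]{ch}.

\begin{lem}\label{typeA}
Let $H$ be an $A$-elephant at $P\in X$. Let $Z\to X$ be an isomorphism outside $P$, with $X$ and $Z$ $\Q$-factorial. Assume that all exceptional divisors $E_i$ are $H$-crepant. Put $\Theta=\sum E_i$, and let $H_Z$ be the strict transform of $H$.
\begin{enumerate}[(1)]
\item $H_Z$ is normal and is dominated by the minimal resolution of $H$. Moreover $Z$ is smooth at the general point of each curve in $H_Z$.
\item $\Theta|_{H_Z}$ is the reduced exceptional curve of $H_Z\to H$.
\item $\Theta\cdot C\leq0$ for every curve $C\subset H_Z$ over $P$.
\end{enumerate}
\end{lem}
\begin{proof}
The pair $(Z,H_Z)$ is crepant to $(X,H)$. So it is plt, $H_Z$ is normal, and $K_{H_Z}+\operatorname{Diff}$ is the pull-back of $K_H$. Since $H$ is canonical, the different vanishes and $H_Z\to H$ is crepant. This gives (1), the smoothness by \cite[Proposition 16.6]{fa}.

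Write $H$ as $xy=z^{n+1}$. The function $z$ has order one along every exceptional curve of the minimal resolution. Lift it to $X$, and write its divisor on $Z$ as $\sum m_iE_i+D$. Here $m_i\geq1$, and $D\geq0$ has no exceptional component. Restrict this divisor to $H_Z$. It follows that each exceptional curve $C\subset H_Z$ lies in exactly one $E_i$, that $E_i|_{H_Z}$ is reduced along $C$, that $m_i=1$, and that $C\not\subset D$. This proves (2).

Any $E_j$ which meets $H_Z$ meets it in a curve, so it has $m_j=1$. Hence $\Theta\cdot C=-D\cdot C\leq0$.
\end{proof}

\begin{pro}\label{prune}
Let $Y\to X$ be a standard contraction and $Y'\to X$ a $w$-morphism, both with centre $P$. Let $V\to Y$ be a composition of $w$-morphisms at non-Gorenstein points over $P$, such that $V$ is Gorenstein over $P$. Then there is a chain of descents from $V$ to $Y'$ whose bases all lie above $X$.
\end{pro}
\begin{proof}
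Take $H$ from Lemma \ref{std}. Every exceptional divisor of $V\to X$ is $H$-crepant. Indeed, suppose this holds for an intermediate model $Z$. Then $H_Z\in|-K_Z|$ passes through each point of index $r>1$ over $P$. The divisor $F$ of a $w$-morphism at such a point has $v_F(H_Z)\geq1/r$, and equality holds because the pair is canonical.

Let $E_0$ be the exceptional divisor of $Y'\to X$, and $a_0$ its discrepancy. Write $K_{V/X}=\sum a_iE_i$, so that $a_i\geq a_0$. The $E_i$ are Cartier, since $V$ is terminal and Gorenstein along them \cite[Lemma 5.1]{ka}. A divisor centred at $P$ and exceptional over $V$ therefore has discrepancy greater than $a_0$. So $E_0$ is one of the $E_i$.

We run two programs over $X$. Each is a $(K+H+\epsilon D)$-MMP, with $D$ effective and exceptional and $0<\epsilon\ll1$. They change only the fibre over $P$, so it is enough that $H$ is defined near $P$. As $K+H\equiv0$, such a program contracts exactly the components of $D$, by the negativity lemma. Every variety $Z$ in it satisfies the hypotheses of Lemma \ref{typeA}, and so is canonical.

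First take $D=K_{Z/X}-a_0\Theta$. This contracts the divisors with $a_i>a_0$, after which $K_{Z/X}=a_0\Theta$. Then take $D=\Theta-E_0$. Only $E_0$ survives, so the result is $Y'$.

Let $C$ be a curve contracted at some step. If $C\not\subset H_Z$, then $K_Z\cdot C=-H_Z\cdot C\leq0$. If $C\subset H_Z$, then in both programs
\[ K_Z\cdot C\leq a_0\,\Theta\cdot C\leq0\]
by Lemma \ref{typeA}. Thus after each step $K$ is nef over the base of that step, which means that the step is a descent. Each base contains $E_0$, so it lies above $X$.
\end{proof}

\subsection{Flips and contractions to curves}
The construction here is that of \cite[Section 3]{ch}. We give proofs because we need it for an arbitrary $w$-morphism and for reducible fibres.

Let $Y\to B$ be as in Theorem \ref{one}. Suppose that $Y$ is singular somewhere on the exceptional locus $E$, and let $P\in E$ be a singular point whose index $r$ is highest along $E$. Let $Z\to Y$ be a $w$-morphism with centre $P$ and exceptional divisor $F$.

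\begin{lem}\label{nef}
The divisor $-K_Z$ is nef over $B$.
\end{lem}
\begin{proof}
We need only consider the strict transform $C_Z$ of a contracted curve $C$ through $P$. We have
\[ K_Z\cdot C_Z=K_Y\cdot C+\tfrac1r\,F\cdot C_Z.\]
Choose a function in $\mm_P$ which restricts to a uniformizer of $C$. Near $F$ its divisor is $mF+D$, with $m\geq1$, $D\geq0$ and $C_Z\not\subset D$. Hence $F\cdot C_Z\leq1$. If $C\setminus\{P\}$ has no non-Gorenstein point, then $K_Y\cdot C\leq-1/r$ and we are done.

Otherwise $C$ contains exactly one further non-Gorenstein point, of index $r'\leq r$. Take $H$ from Theorem \ref{one}(2). As in Proposition \ref{prune}, $F$ is $H$-crepant, so Lemma \ref{typeA} applies at $P$. Number the chain over $P$ as $e_1,e_2,\dots$, starting at the end met by $C$. Let $e_k$ be the first curve that survives on $H_Z$. Then $C_Z$ meets $F$ at an $A_{k-1}$ point of $H_Z$, and $F\cdot C_Z=1/k$ by Lemma \ref{typeA}(2). Thus
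\[ K_Z\cdot C_Z<\frac1{rk}\leq\frac1{r'k}.\]
The Weil divisor $K_Z|_{H_Z}$ becomes Cartier at that point after multiplication by $k$. It becomes Cartier on the rest of $C_Z$ after multiplication by $r'$. So $r'k\,K_Z\cdot C_Z$ is an integer less than $1$.
\end{proof}

\begin{pro}\label{game}
There is a sequence $Z=Z_0\dto\cdots\dto Z_k\to Y_1$ over $B$, consisting of flips and flops followed by a divisorial contraction, with the following properties.
\begin{enumerate}[(1)]
\item If $Y\to B$ is divisorial, then $Z_k\to Y_1$ contracts $E$ to a curve, and $Y_1\to B$ is a divisorial contraction to a point.
\item If $Y\to B$ is small, then $Y_1$ is its flip. Moreover, either some $Z_i\dto Z_{i+1}$ is a flip or $Z_k\to Y_1$ is a contraction to a curve.
\end{enumerate}
\end{pro}
\begin{proof}
We have $\rho(Z/B)=2$. Let $R$ be the extremal ray not contracted by $Z\to Y$. Then $F\cdot R>0$, and $K_Z\cdot R\leq0$ by Lemma \ref{nef}. If $K_Z\cdot R=0$, then $R$ is small, since the general fibres of a divisor $E$ avoid $P$ and are $K$-negative. In that case we flop $R$. Otherwise we begin with the MMP step of $R$.

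Continue the MMP over $B$ up to the first divisorial contraction $Z_k\to Y_1$. There is one, because $\rho(Z)>\rho_0(B)$.

We claim that $Y_1\neq Y$. This is clear if $k=0$. If $k>0$ and $Y_1=Y$, then $Z_k$ is the extraction of $F$ from $Y$, so $Z_k=Z$. This is impossible, since a flip increases some discrepancy and a single flop is not an isomorphism.

In case (1) it follows that the contracted divisor is $E$. Its image is a curve, as it is on $B$. Then $Y_1\to B$ contracts $F$ to a point.

In case (2), $Y_1\to B$ is small of relative Picard number one, so $Y_1$ is the flip. The contracted divisor is $F$, and $k\geq1$. If no flip occurs, then $Z\dto Z_k$ is the flop of $R$. The flopped curves are $K$-trivial and lie in $F$, because they are $F$-negative. So $F$ is not contracted to a point.
\end{proof}

\section{Estimating depths}\label{sdep}

The results of this section correspond to parts of \cite[Propositions 5.1 and 7.3]{hk}. They hold for all terminal singularities and do not use (S).

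\begin{pro}\label{dep}
Let $X$ be a model.
\begin{enumerate}[(1)]
\item Let $Z\to X$ be a birational morphism of models with $h(Z)\leq h(X)$. Then it is a composition of strict contractions.
\item Every non-Gorenstein point and every singular $cA$ point of $X$ is the centre of a strict $w$-morphism.
\item If $X\dto X'$ is a flip or a contraction to a curve, then $h(X')<h(X)$.
\end{enumerate}
\end{pro}
\begin{proof}
We use induction on $g(X)$. A model $Z$ with $\rho(Z)>\rho(X)$ and $h(Z)\leq h(X)$ has $g(Z)<g(X)$. So (3) holds for it, which gives:
\begin{itemize}
\item[$(*)$] An MMP step from such a $Z$ does not increase $h$, and preserves $h$ only if it is a strict contraction.
\end{itemize}

(1) Run the MMP of $Z$ over $X$ and apply $(*)$ at each step.

(2) Resolve the given point $P$ alone, using $g(P)$ divisors. By (1), this modification factors through a strict contraction $Y\to X$ with centre $P$.

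Suppose $P$ is non-Gorenstein, and choose a strict $Y$ with centre $P$ of least discrepancy. If it is not a $w$-morphism, apply Theorem \ref{jac} with $Z\to Y$ strict, as induction allows. Then $h(Y^\sharp)\leq h(Z)=h(X)$ by $(*)$. So $Y^\sharp\to X$ is strict and has smaller discrepancy, a contradiction.

Suppose $P$ is of type $cA$. Then $Y\to X$ is standard by Lemma \ref{std}. By induction we can build $V\to Y$ as in Proposition \ref{prune} from strict $w$-morphisms. This process stops because $g$ drops each time, and $h(V)=h(X)$. Fix a $w$-morphism $Y'\to X$ with centre $P$, and take the chain of descents from $V$ to $Y'$. Consider one of them, from $Z$ to $Z'$ over $B$, with $h(Z)\leq h(X)$. Run the MMP over $B$ from a minimal model over $Z$. Since $B$ lies above $X$, $(*)$ applies at each step and gives $h(Z')=h(B)\leq h(Z)$. Hence $h(Y')\leq h(X)$, and $Y'\to X$ is strict.

(3) If $X$ is Gorenstein along the exceptional locus, Theorem \ref{one}(1) gives $g(X')\leq g(X)$ and $\rho(X')<\rho(X)$. Otherwise use (2) to choose a strict $w$-morphism $Z\to X$ at a point of highest index on that locus. The sequence of Proposition \ref{game} contains a flip or a contraction to a curve. By $(*)$ we get $h(X')\leq h(Y_1)<h(Z)=h(X)$.
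\end{proof}

\begin{cor}\label{tight}
\begin{enumerate}[(1)]
\item The P-minimal resolutions of a threefold $B$ are its tight resolutions. Hence P-desingularizations of flops preserve $\rho$, and descents do not increase $h$.
\item Let $P$ be a singular point of a model $X$. Every tight resolution of $X$ is a tight resolution of some $Y$, where $Y\to X$ is strict with centre $P$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Run the MMP of a resolution $W$ over $B$, ending with $M$. By Proposition \ref{dep}(3) we have $\rho(W)=h(W)\geq h(M)$. If equality holds, all steps are strict contractions, so $W$ is a tight resolution of $M$.

(2) Apply Proposition \ref{dep}(1) to the part of the resolution lying over $P$, and then use (1).
\end{proof}

\section{Comparing resolutions by blowing up curves}\label{somega}

We recall the definition from \cite[Section 6]{hk}. A birational map $W_1\dto W_2$ of smooth threefolds has type $\Omega_0$ if it is a composition of smooth flops, possibly empty. It has type $\Omega_n$, $n\geq1$, if there are blow-ups $\bar W_i\to W_i$ of smooth curves such that $\bar W_1\dto\bar W_2$ is a composition of maps of types $\Omega_m$ with $m<n$. An \emph{$\Omega$-type factorization} is a decomposition into maps of these types.

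\begin{proof}[Proof of Theorem \ref{tA}]
Factor $\tl X_1\dto\tl X_2$ by Theorem \ref{wf}. Every variety in the factorization is a resolution of $X$.

We first remove the blow-ups of points, using a classical identity. Let $p$ be a point of a smooth threefold $V$, and choose a smooth curve $C\subset V$ through $p$. Let $C'\subset\operatorname{Bl}_pV$ be its strict transform, and let $f\subset\operatorname{Bl}_CV$ be the fibre over $p$. Then
\[ \operatorname{Bl}_{C'}\operatorname{Bl}_pV=\operatorname{Bl}_f\operatorname{Bl}_CV,\]
since both are the blow-up of the ideal $\mm_pI_C$. So the blow-up of $p$ can be replaced by two blow-ups and one blow-down of smooth curves, all over $V$.

Now every step has a smooth curve as its centre and changes $\rho$ by one. By P-minimality, $\rho$ never falls below its common value at the two ends. Cut the sequence wherever $\rho$ takes that value. Each piece consists of a blow-up, a middle sequence, and a blow-down. The middle sequence is shorter, and again has its least value of $\rho$ at both ends. By induction on the length it has an $\Omega$-type factorization without flops. So each piece has type $\Omega_n$ for some $n$.
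\end{proof}

\section{Minimal resolutions of threefolds}\label{smain}

In this section a tilde denotes a tight, or equivalently P-minimal, resolution. Let $U(B)$ be the statement that any two tight resolutions of $B$ are related by $\sim$. Minimal models over $B$ are connected by flops, so $U(B)$ follows from $U(M)$ for a single minimal model $M$.

\begin{proof}[Proof of Theorem \ref{tB}]
We may assume that $X$ is the given minimal model. If it has a flop $X\dto X'$, then $\tl X_1\sim\tl{X'}\sim\tl X_2$ by definition.

Suppose $X$ has only $cA/r$ points. We use induction on $g(X)$, the smooth case being trivial. First, $U(B)$ holds for every $B$ above $X$ with $h(B)=h(X)$. Indeed, by Proposition \ref{dep}(1), a minimal model over $B$ maps to $X$ by strict contractions. By Lemma \ref{std} it has only $cA/r$ points, and its depth is smaller.

Fix a singular point $P$, a $w$-morphism $Y'\to X$ with centre $P$, and a tight resolution $\tl{Y'}$. We show that every $\tl X$ satisfies $\tl X\sim\tl{Y'}$.

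By Corollary \ref{tight}, $\tl X$ is a tight resolution of some strict $Y\to X$ with centre $P$. This contraction is standard. Build $V\to Y$ as in Proposition \ref{prune} from strict $w$-morphisms. Then $\tl X\sim\tl V$ by $U(Y)$.

Along the chain from $V$ to $Y'$, the number $h$ starts at $h(X)$, cannot increase, and is at least $h(X)$. So it is constant. For each descent from $Z$ to $Z'$ over $B$, both $\tl Z$ and $\tl{Z'}$ are therefore P-minimal resolutions of $B$, and $U(B)$ gives $\tl Z\sim\tl{Z'}$. Hence $\tl V\sim\tl{Y'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
Hypothesis (S) is a case of (C), and (C) implies (B) by comparing Picard numbers. So assume (S). We prove the following by induction on $n$, the case $n<0$ being empty.
\begin{itemize}
\item[$T_n$:] If $W\to B$ is a resolution with $\rho(W)-\rho_0(B)\leq n$, then $W\succeq\tl B$ for every $\tl B$.
\end{itemize}
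Assume $T_{n-1}$. It gives $U(Y)$ for every model with $g(Y)<n$. It also gives
\begin{itemize}
\item[$(\dagger)$] $\tl Z\succeq\tl{Z'}$ for every descent from $Z$ to $Z'$ over $B$ with $h(Z)-\rho_0(B)<n$.
\end{itemize}
We claim that $\tl Y\succeq\tl X$ for every MMP step $Y\dto X$ with $h(Y)-\rho(X)\leq n$, and for all choices of $\tl Y$ and $\tl X$.

\emph{Step 1: standard contractions.} Fix a $w$-morphism $Y'\to X$ with the same centre $P$, and build $V\to Y$ from strict $w$-morphisms. By $U(Y)$, Proposition \ref{prune} and $(\dagger)$, we have $\tl Y\succeq\tl{Y'}$ for every $\tl{Y'}$.

If $P$ is smooth, take for $\tl{Y'}$ the blow-up of $\tl X$ at $P$. If $P$ is singular, then $\tl X$ is a tight resolution of a strict, hence standard, contraction with centre $P$. What we have just shown gives $\tl X\succeq\tl{Y'}$. No blow-down can occur here, because $\tl X$ is P-minimal. Thus $\tl Y\succeq\tl{Y'}\sim\tl X$.

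\emph{Step 2: other contractions to points.} Special contractions are covered by (S). The rest are those of Theorem \ref{jac}, which we apply with $Z\to Y$ strict. By $U(Y)$ and $(\dagger)$ we get $\tl Y\sim\tl Z\succeq\tl{Y^\sharp}$. The claim follows by induction on the discrepancy.

Together with Corollary \ref{tight}(2), Steps 1 and 2 prove $U(M)$ for every model with $g(M)\leq n$. In the remaining cases it is therefore enough to treat one choice of $\tl Y$ and $\tl X$.

\emph{Step 3: contractions to curves.} If $Y$ is smooth along the exceptional divisor, then $Y\to X$ blows up a smooth curve in the smooth locus. It induces a smooth blow-down $\tl Y\to\tl X$. Otherwise Theorem \ref{one}(1) and Proposition \ref{dep}(2) let us apply Proposition \ref{game} with $Z\to Y$ strict. Take $\tl Y=\tl Z$. Then $\tl Z\succeq\tl{Y_1}$ by $(\dagger)$, and $\tl{Y_1}\succeq\tl X$ by Steps 1 and 2.

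\emph{Step 4: flips.} Again apply Proposition \ref{game} with $Z\to Y$ strict, and take $\tl Y=\tl Z$. Then $\tl Z\succeq\tl{Z_k}$ by $(\dagger)$. Steps 1--3 apply to $Z_k\to X$. This proves the claim.

Finally, let $W\to B$ be as in $T_n$, and run the MMP over $B$, ending with $M$. The claim applies to every step, so $W\succeq\tl M$. Since $g(M)\leq n$, we have $U(M)$, and hence $\tl M\sim\tl B$.
\end{proof}

\section{Further discussion}\label{sfd}

To complete a proof of (B) and (C) along these lines, one has to prove (S). Our method stops at Lemma \ref{typeA}. It needs a function of order one along every exceptional curve of the elephant, and a singularity of type $D$ or $E$ has no such function.

In \cite{hk} these contractions are treated case by case. In the version of April 2023, that analysis misses some cases.

\begin{eg}
Let $X$ be the $cE_8$ point $x^2+y^3+z^5+u^5=0$. Choose one of the five linear factors of $z^5+u^5$ as a new coordinate $z$. After rescaling, the equation is
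\[ x^2+y^3+z\prod_{j=1}^4(u-c_jz)=0,\]
with distinct constants $c_j$. The blow-up with weights $(3,2,2,1)$ has discrepancy one and irreducible exceptional divisor $x^2+y^3+zu^4=0$. Its only singular point is the origin of the $z$-chart,
\[ \Bigl(x^2+y^3+\prod_{j=1}^4(u-c_jz)=0\Bigr)\subset\Cc^4/\tfrac12(1,0,1,1),\]
which is a terminal point of type $cE/2$. So the blow-up is a $w$-morphism, of type E3 in the notation of \cite{hk}. The five choices give five different $w$-morphisms, because the chosen factor has valuation $2$ and the other four have valuation $1$.

On the other hand, \cite[Proposition 4.15]{hk} asserts that two different $w$-morphisms of types E1--E13 over one point must have type E2, E5 or E9.
\end{eg}

This example does not contradict (B) or (C). It shows that a proof of (S) must handle further links between contractions to $cE$ points.

\end{document}
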